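\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumitem}
\usepackage{palatino}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\e{\varepsilon}
\def\cO{\mathcal O}
\def\cL{\mathcal L}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}

\title[Modica type estimates without boundedness]{Modica type estimates without boundedness and sharp curvature bounds for overdetermined elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
We consider positive solutions of $\Delta u+f(u)=0$ in a domain $\Omega\subset\R^n$, $n\geq2$, with $u=0$ and $\partial_\nu u=-\kappa$ on $\partial\Omega$. Ruiz, Sicbaldi and Wu proved a Modica type estimate for bounded solutions. We show that it holds for all solutions, with no growth condition on $u$ or $f$, for continuous $f$ and in arbitrary open sets. In particular, Modica's estimate for entire solutions only requires a bound on $u$ from one side. We then sharpen the estimate: for every locally Lipschitz $f$ and every $\kappa\geq0$, the gradient of a bounded solution and the mean curvature of $\partial\Omega$ are at most those of a radial or planar profile with the same $\kappa$ and the same height. Equality at one point forces $\Omega$ to be a ball, the exterior of a ball, a half-space or a slab. The proofs rest on a divergence inequality and on a continuity argument along radial profiles.

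\medskip
\noindent\textbf{Keywords}: Overdetermined problems; Modica type estimate; unbounded solutions; gradient comparison; mean curvature.

\section{Introduction and statement of the results}\label{S1}

This paper is about the problem
\begin{equation}\label{pb}
\begin{cases}
\Delta u+f(u)=0 &\mbox{in }\Omega,\\
u>0 &\mbox{in }\Omega,\\
u=0 &\mbox{on }\partial\Omega,\\
\partial_\nu u=-\kappa &\mbox{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outer unit normal and $\kappa\geq0$. Whenever we speak of a solution of \eqref{pb}, it is understood that $f$ is locally Lipschitz on $[0,\infty)$, that $\Omega\subsetneq\R^n$, $n\geq2$, is a connected open set, locally of class $C^{2,\alpha}$ with $0<\alpha<1$, and that $u\in C^2(\Omega)\cap C^1(\overline\Omega)$. Nothing is assumed about $u$ or $\partial\Omega$ at infinity. We write $M=\sup u\in(0,\infty]$, and $H$ for the mean curvature of $\partial\Omega$, normalized so that $H=1/R$ for a ball of radius $R$.

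\medskip

By Serrin's theorem \cite{S71}, balls are the only bounded domains in which \eqref{pb} is solvable. Berestycki, Caffarelli and Nirenberg \cite{BCN97} conjectured a similar classification of unbounded domains. It holds for planar domains with connected unbounded boundary when $\kappa>0$ \cite{RRS17}, but there are counterexamples close to cylinders, to minimal epigraphs and to exteriors of balls \cite{S10,dPPW15,RRS20}. One is thus led to look for geometric restrictions that all solutions obey.

\medskip

Ruiz, Sicbaldi and Wu \cite{RSW} found such a restriction: if $u$ is bounded, $f\in C^1$ has a nonpositive primitive $F$, and $\kappa^2+2F(0)\geq0$, then $H<0$ unless $\Omega$ is a half-space. Our first result covers unbounded solutions, for which the condition on $\kappa$ turns out to be unnecessary, and it gives a uniform bound for bounded ones.

\begin{theorem}\label{T1}
Let $u$ solve \eqref{pb}, and let $f$ have a primitive $F\leq0$ on $[0,\infty)$. Assume that $\kappa^2+2F(0)\geq0$, or that $u$ is unbounded. Then either $H<0$ on all of $\partial\Omega$, or $\Omega$ is a half-space and $u$ is $1$-dimensional. If $u$ is bounded and $\kappa^2+2F(0)>0$, then
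\begin{equation}\label{explicit}
H\leq-\frac{\kappa^2+2F(0)}{2(n-1)\int_0^M\sqrt{\kappa^2+2F(0)-2F(t)}\,dt}\qquad\mbox{on }\partial\Omega.
\end{equation}
\end{theorem}

This will follow from two gradient estimates. For a primitive $F$ of $f$, put
\[
P=|\nabla u|^2+2F(u).
\]
Modica's estimate \cite{M85} says that $P\leq0$ for bounded entire solutions when $F\leq0$; see \cite{CGS94} for quasilinear equations and the equality case, and \cite{FV10} for mean convex domains. For bounded solutions of \eqref{pb}, the main theorem of \cite{RSW}, preceded by work of Wang \cite{W15} on particular nonlinearities, is the inequality $P\leq\max\{0,\kappa^2+2F(0)\}$. It has been carried over to the mean curvature operator \cite{LS25} and to the $p$-Laplacian \cite{LW25}. The proofs in \cite{RSW,LW25} first show that $P$ is bounded and then take limits along a maximizing sequence, and both steps use the boundedness of $u$. Gradient bounds without this assumption are known for special equations, such as $f\equiv0$ \cite[Section 3]{CFFS} and $f\equiv n$ \cite[Section 2]{EK26}. Our main result removes the assumption for every $f$.

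\begin{theorem}\label{T2}
Let $\Omega\subset\R^n$ be any open set, let $f$ be continuous on $[0,\infty)$, and let $u\in C^1(\Omega)$ be a nonnegative distributional solution of $\Delta u+f(u)=0$. Assume that $u\to0$ and $\limsup|\nabla u|\leq\kappa$ at each point of $\partial\Omega$. If $F$ is a primitive of $f$ with $F(u)\leq0$ in $\Omega$, then
\begin{equation}\label{modica}
P\leq\max\{0,\kappa^2+2F(0)\}\quad\mbox{in }\Omega,
\end{equation}
and $P\leq0$ if $\Omega=\R^n$.

If $u$ solves \eqref{pb}, $F\leq0$ on $[0,\infty)$, and equality holds in \eqref{modica} at one point, then $\Omega$ is a half-space and $u$ is $1$-dimensional.
\end{theorem}

By adding a constant to $F$ we obtain an identity which holds for every solution of \eqref{pb} and every primitive, with no further hypothesis:
\[
\sup_\Omega P=\max\Big\{\kappa^2+2F(0),\ 2\sup_\Omega F(u)\Big\}.
\]
The case $\Omega=\R^n$ shows that Modica's estimate is valid for all entire solutions that are bounded from below or from above. We have not found this in the literature for general $F\leq0$. The function $u=x_1$, with $F\equiv0$, shows that one of the two bounds is needed.

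\medskip

Estimate \eqref{modica} compares $u$ with a planar profile. A better one is obtained from radial profiles. For $h\in\R$ let $w_h$ solve
\begin{equation}\label{ode}
w''-\frac{(n-1)h}{1-hs}\,w'+f(w)=0,\qquad w(0)=0,\quad w'(0)=\kappa,
\end{equation}
where $s\geq0$ and $hs<1$. This is the equation for solutions that depend only on the distance $s$ to the boundary of a ball ($h>0$), a half-space ($h=0$) or the exterior of a ball ($h<0$) with mean curvature $h$. If \eqref{pb} is solvable with $\kappa=0$, then $f(0)<0$ by Hopf's lemma. So in all cases there is a maximal interval $(0,\ell)$ on which $w_h'>0$. We restrict $w_h$ to $[0,\ell)$ and define its height and its slope at level $t$ by
\[
\mu(h)=\sup w_h\in(0,\infty],\qquad g_h(t)=w_h'(w_h^{-1}(t)),\quad 0\leq t<\mu(h).
\]
Finally, we set
\[
H^*=\sup\{h\in\R:\ \mu(h)\leq M\}\ \mbox{ if }M<\infty,\qquad H^*=0\ \mbox{ if }M=\infty.
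\]
This number depends only on $n$, $f$, $\kappa$ and $M$.

\begin{theorem}\label{T3}
Let $u$ be a solution of \eqref{pb} such that $F(u)$ is bounded from above; for instance, any bounded solution. Then $H^*$ is finite, $\mu(H^*)=M$, and
\begin{equation}\label{sharp}
|\nabla u|\leq g_{H^*}(u)\ \mbox{ in }\{x\in\Omega:u(x)<M\},\qquad H\leq H^*\ \mbox{ on }\partial\Omega.
\end{equation}
If $u$ is bounded, $H^*$ has the same sign as $2F(M)-2F(0)-\kappa^2$. If either inequality in \eqref{sharp} is an equality at one point, then $H\equiv H^*$, and either $u$ is radial and $\Omega$ is a ball or the exterior of a ball, or $u$ is $1$-dimensional and $\Omega$ is a half-space or a slab.
\end{theorem}

No relation between $\kappa$ and $f$ is required here, and $\kappa=0$ is allowed. The function $g_{H^*}^2+2F$ is constant if $H^*=0$; otherwise it passes strictly monotonically from $\kappa^2+2F(0)$ to $2F(M)$. Hence \eqref{sharp} implies \eqref{modica}, and it is strictly stronger unless $H^*=0$. For unbounded $u$, the identity $\mu(0)=\infty$ says that $2F(t)<\kappa^2+2F(0)$ for all $t>0$.

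\medskip

The bounds \eqref{sharp} are attained. If $M<\infty$ and $f(M)=0$, the strong maximum principle prevents the profile $w_{H^*}$ from reaching the level $M$. It then increases on all of $(0,\infty)$ and itself solves \eqref{pb}, so $H^*$ is exactly the largest mean curvature that occurs among solutions with supremum $M$. For example, bounded solutions with $f\equiv0$ and $n\geq3$ satisfy
\[
H\leq-\frac{\kappa}{(n-2)\sup u},
\]
with equality only for the exterior of a ball. For $f\equiv n$ and $M=\kappa^2/2$ one finds $H^*=1/\kappa$, attained by the ball. When $w_{H^*}$ does not extend to a solution of \eqref{pb}, both inequalities are strict, and we do not claim that $H^*$ is optimal for those data. The assumption on $F(u)$ is implied by the conclusion of Theorem \ref{T3}; we do not know whether some solution of \eqref{pb} violates it.

\medskip

Comparing gradients with those of a model at equal heights is an idea of Kr\"oger \cite{K92} and Bakry and Qian \cite{BQ00} for eigenfunctions. In bounded domains it was developed for the torsion equation in \cite{ABM,ABBM}, and by Espinar, Gonz\'alez-Ib\'a\~nez and Mar\'in \cite{EGM26} for positive nonlinearities that satisfy admissibility and structural conditions. Sun \cite{Sun26} treats entire solutions on manifolds for a class of subcritical nonlinearities. We avoid conditions on $f$ by moving continuously through a family of profiles, a device that Andrews and Xiong \cite[Section 5]{AX19} used on compact manifolds.

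\medskip

The main new ingredient is Proposition \ref{key}, a maximum principle for $P$ with no condition at infinity. We write $P=G(u,Z)$ for a suitable family of barriers $G(\cdot,z)$ and find a vector field whose divergence controls a high power of $Z$, with constants independent of $f$. For harmonic functions $Z$ is essentially the quantity $|\nabla u|/u$ of Cheng and Yau \cite{CY75}, which was estimated by integral methods in \cite{WZ11}. Section \ref{S2} contains the differential inequalities and the properties of the profiles. In Section \ref{S3} we prove \eqref{modica}, then Theorem \ref{T3}, and finally the equality case of Theorem \ref{T2} and Theorem \ref{T1}.

\section{Preliminaries}\label{S2}

Throughout, $m=n-1$. Where $\nabla u\neq0$ we write
\[
q=|\nabla u|,\qquad e=\frac{\nabla u}{q},\qquad Y=\frac{\nabla P}{2q^2},\qquad \partial_e=e\cdot\nabla .
\]
The first lemma is a divergence form of the classical inequality for $P$ (see \cite{Sp81}). It does not involve derivatives of $f$.

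\begin{lemma}\label{Ldiv}
Let $f$ be continuous and let $u\in C^1$ solve $\Delta u+f(u)=0$ in an open set. In $\{\nabla u\neq0\}$ we have $e,P\in W^{1,2}_{loc}$, $\dv Y\in L^1_{loc}$, and
\begin{equation}\label{div}
\dv e=-Y\cdot e,\qquad \dv Y\geq-\Big(1-\frac1m\Big)(Y\cdot e)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta u$ is locally bounded, $u\in W^{2,2}_{loc}$. With $\Pi=I-e\otimes e$ we have $De=q^{-1}\Pi D^2u$ and $\nabla P=2q\,(D^2u\,e-(\Delta u)e)$. Hence
\begin{equation}\label{Y}
Y=\partial_e e-(\dv e)\,e,
\end{equation}
which gives the first identity. The formula
\[
\dv\big(\partial_e e-(\dv e)\,e\big)=\tr\big((De)^2\big)-(\dv e)^2
\]
holds for every smooth vector field $e$, and by mollification it holds in distributions for $e\in W^{1,2}_{loc}$. The symmetric matrix $B=q^{-1}\Pi D^2u\,\Pi$ has rank at most $m$ and trace $\dv e$. Therefore $\tr((De)^2)=|B|^2\geq(\dv e)^2/m$.
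\end{proof}

From now on in this section $f$ is locally Lipschitz, with $f(0)<0$ if $\kappa=0$. We also need the solutions $w=w_{h,k}$ of \eqref{ode} with initial slope $w'(0)=k\geq\kappa$. We define $\mu=\mu(h,k)$ and $g=g_{h,k}$ as before, and omit $k$ when $k=\kappa$. For $0\leq t<\mu$ put
\[
E(t)=E_{h,k}(t)=g(t)^2+2F(t),\qquad \eta(t)=\frac{h}{1-h\,w^{-1}(t)} .
\]
Thus $|\nabla u|\leq g(u)$ is the same as $P\leq E(u)$. On $(0,\mu)$, equation \eqref{ode} gives
\begin{equation}\label{sys}
g'=m\eta-\frac fg,\qquad \eta'=\frac{\eta^2}{g},\qquad E'=2m\eta g .
\end{equation}
In particular, $E'$ has the sign of $h$.

\begin{lemma}\label{Lode}
The profiles have the following properties.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\mu<\infty$, then $g(t)\to0$ and $E(t)\to2F(\mu)$ as $t\uparrow\mu$.
\item If $h>0$, then $E(t)\geq k^2+2F(0)+2mh^2t^2$ on $[0,\mu)$.
\item Let $T<\mu(h,k)$ and $(h',k')\to(h,k)$, with $k'\geq\kappa$. Then eventually $T<\mu(h',k')$, and $E_{h',k'}\to E_{h,k}$ uniformly on $[0,T]$.
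\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $E$ is monotone, $w'(s)$ has a limit in $[0,\infty]$ as $s\uparrow\ell$. If $\ell=\infty$, the limit is $0$ because $w$ is bounded. If $\ell<\infty$ and $h\ell<1$, the solution extends past $\ell$, and $w'(\ell)=0$ by maximality. If $h\ell=1$, we use
\[
\big((1-hs)^mw'\big)'=-(1-hs)^mf(w).
\]
It shows that $(1-hs)^mw'$ has a limit at $\ell$, which must vanish because $w'$ is integrable. Integrating from $s$ to $\ell$ then gives $w'=O(1-hs)$.

(ii) For $t=w(s)$ we have $s<1/h$, so
\[
E(t)-E(0)\geq2mh\int_0^s(w')^2\geq\frac{2mh\,t^2}{s}\geq2mh^2t^2 .
\]

(iii) The solutions of \eqref{ode} depend continuously on $(h,k)$ in $C^2$ on compact intervals. If $k=0$, the positivity of the derivative for small $s>0$ is preserved because $w''(0)=-f(0)>0$.
\end{proof}

Every profile gives rise to a strong maximum principle.

\begin{lemma}\label{Lsmp}
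Let $u\in C^2$ solve $\Delta u+f(u)=0$ in an open set, fix a profile, and put $D=P-E(u)=q^2-g(u)^2$. Almost everywhere in $\{0<u<\mu,\ \nabla u\neq0\}$,
\begin{equation}\label{eqD}
\Delta D+\frac{2\beta}{q}\,\partial_eD-\frac{2m\eta\beta}{g}\,D\geq0,\qquad \beta:=f-n\eta g,
\end{equation}
where $f,g,\eta$ are evaluated at $u$. Consequently, if $0<u(x_0)<\mu$, $D(x_0)=0$ and $D\leq0$ near $x_0$, then $D\equiv0$ near $x_0$.
\end{lemma}

\begin{proof}
Here $u\in W^{3,r}_{loc}$ and $D\in W^{2,r}_{loc}$ for all $r<\infty$. Let $L=\Delta+2fq^{-1}\partial_e$. Since $\nabla q^2=\nabla P-2fqe$, inequality \eqref{div} yields
\[
LP\geq\frac{|\nabla P|^2}{q^2}-\Big(1-\frac1m\Big)\frac{(\partial_eP)^2}{2q^2}\geq\frac{n}{2m}\frac{(\partial_eP)^2}{q^2}\geq\frac{2n\eta g}{q}\,\partial_eD+2mn\eta^2g^2,
\]
where in the last step we used $\partial_eP=\partial_eD+2m\eta gq$. By \eqref{sys} we have $E''=2mn\eta^2-2m\eta f/g$, and so
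\[
L(E(u))=E'f+E''q^2=2mn\eta^2q^2-\frac{2m\eta f}{g}\,D .
\]
Subtracting gives \eqref{eqD}. If $D(x_0)=0$, then $q(x_0)=g(u(x_0))>0$, so the coefficients are bounded near $x_0$ and the strong maximum principle \cite[Theorem 9.6]{GT} applies. The sign of the last coefficient is irrelevant because the maximum is zero.
\end{proof}

Our last lemma turns a gradient bound into a curvature bound, also when $\kappa=0$. We denote by $d$ the distance to $\partial\Omega$.

\begin{lemma}\label{Ltouch}
Let $u$ solve \eqref{pb}, $p\in\partial\Omega$ and $h\in\R$. If $P\leq E_h(u)$ in $\Omega$ near $p$, then $H(p)\leq h$.
\end{lemma}

\begin{proof}
Near $p$ the function $w_h^{-1}(u)$ vanishes on $\partial\Omega$ and its gradient has norm at most $1$. Hence $z=w_h(d)-u\geq0$ there. Moreover,
\[
\Delta z=w_h'(d)\Big(\frac{mh}{1-hd}+\Delta d\Big)+f(u)-f(w_h(d)),
\]
and $\Delta d\to-mH(p)$ at $p$. If $H(p)>h$, then $\Delta z<Cz$ in $\Omega$ near $p$. So $z>0$ there, and Hopf's lemma gives $\partial_\nu z(p)<0$. But $\partial_\nu z(p)=-\kappa+\kappa=0$.
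\end{proof}

\section{Proof of Theorems}\label{S3}

We begin with the maximum principle for $P$. Theorem \ref{T2} needs only the constant barriers, $\lambda=0$. The others will give uniform control near $\partial\Omega$.

\begin{proposition}\label{key}
Let $U\subset\R^n$ be open, let $f$ be continuous, and let $u\in C^1(U)$ be a nonnegative solution of $\Delta u+f(u)=0$ with $F(u)\leq0$. Put $V=2\max\{-F,0\}$. Given $a>0$ and $\lambda\geq0$, let $b$ solve
\[
b'=2\lambda\sqrt{b+V}\ \mbox{ on }[0,\infty),\qquad b(0)=a .
\]
If $\limsup\,(P-b(u))\leq0$ at each point of $\partial U$, then $P\leq b(u)$ in $U$.
\end{proposition}

\begin{proof}
\textbf{Step 1:} A family of barriers. Let $c=a/(1+\lambda)$ and define $G(t,z)$ for $t,z\geq0$ by
\[
G_t=2z\sqrt{G+V(t)},\qquad G(0,z)=c(1+z).
\]
The right-hand side is continuous in $t$, and smooth and sublinear in $G\geq c$. So $G$ is globally defined and of class $C^1$, and $G(\cdot,\lambda)=b$. Differentiating in $z$, we find
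\begin{align*}
\partial_tG_z&=2\sqrt{G+V}+\frac{zG_z}{\sqrt{G+V}},\\
\partial_t(2G-zG_z)&=\frac{z}{\sqrt{G+V}}\,\big(2G-zG_z+2V\big).
\end{align*}
At $t=0$ we have $G_z=c$ and $2G-zG_z>0$. Since $V\geq0$, it follows that
\begin{equation}\label{G}
G_z\geq c,\qquad zG_z\leq2G .
\end{equation}

In the open set $U^+=\{x\in U:P>b(u)\}$ we can therefore define $Z>\lambda$ by $P=G(u,Z)$. There $q^2=P+V(u)\geq P>0$, so Lemma \ref{Ldiv} applies, and $Z$ is continuous and belongs to $W^{1,2}_{loc}(U^+)$. As $G_t(u,Z)=2Zq$, we have $\nabla P=2Zq^2e+G_z\nabla Z$, that is,
\[
Y=Ze+\xi,\qquad \xi:=\frac{G_z(u,Z)}{2q^2}\,\nabla Z .
\]
By \eqref{G}, $ZG_z\leq2P\leq2q^2$. Hence
\begin{equation}\label{coerc}
\xi\cdot\nabla Z\geq Z|\xi|^2 .
\end{equation}

\medskip
\textbf{Step 2:} A divergence inequality. Fix $\lambda'>\lambda$, let $N=4m+2$, and put
\[
\phi(z)=(z-\lambda')_+^N,\qquad \Phi(z)=\int_0^zy\,\phi'(y)\,dy .
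\]
Then $z\phi'\geq N\phi$, and $\Phi=\theta z\phi$ with $1-\frac1{N+1}\leq\theta(z)\leq1$. Consider in $U^+$ the vector field
\[
X=\phi(Z)\,Y-\Phi(Z)\,e=\phi(Z)\big(\xi+(1-\theta)Ze\big).
\]
Write $\tau=\xi\cdot e$, so that $Y\cdot e=Z+\tau$. By \eqref{div} and \eqref{coerc},
\begin{align*}
\dv X&=\phi'(Z)\,\xi\cdot\nabla Z+\phi(Z)\dv Y-\Phi(Z)\dv e\\
&\geq\phi(Z)\Big[N|\xi|^2-\Big(1-\frac1m\Big)(Z+\tau)^2+\theta Z(Z+\tau)\Big]\\
&\geq\phi(Z)\Big[(N-1)|\xi|^2-2Z|\xi|+\frac{Z^2}{2m}\Big].
\end{align*}
In the last line we used $\theta-1+\frac1m\geq\frac1{2m}$ and $|\theta-2+\frac2m|\leq2$. Since $2Z|\xi|\leq4m|\xi|^2+Z^2/(4m)$, the bracket is at least $|\xi|^2+Z^2/(4m)$. With $S=|\xi|+Z$ we conclude that
\begin{equation}\label{X}
\dv X\geq\frac{1}{8m}\,\phi(Z)S^2,\qquad |X|\leq\phi(Z)S,\qquad \phi(Z)\leq S^N .
\end{equation}

\medskip
\textbf{Step 3:} Conclusion. The field $X$ vanishes outside the set
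\[
\{Z\geq\lambda'\}=\{x\in U:P\geq G(u,\lambda')\}.
\]
On this set $P-b(u)\geq c(\lambda'-\lambda)$, so it does not accumulate at any point of $\partial U$, and it is closed in $\R^n$. Thus, for $0\leq\zeta\in C_c^\infty(\R^n)$, the field $\zeta^{N+2}X$ has compact support in $U^+$. Integrating its divergence and using \eqref{X}, we get
\[
\int_{U^+}\zeta^{N+2}\phi(Z)S^2\leq K\int_{U^+}\zeta^{N+1}|\nabla\zeta|\,\phi(Z)S,\qquad K=8m(N+2),
\]
and both integrals are finite. The region where $\zeta S\geq2K|\nabla\zeta|$ contributes to the right-hand side at most half of the left-hand side. In the remaining region the integrand is at most $(\zeta S)^{N+1}|\nabla\zeta|\leq(2K)^{N+1}|\nabla\zeta|^{N+2}$. As $N+2=4n$, we obtain
\[
\int_{U^+}\zeta^{4n}\phi(Z)Z^2\leq C(n)\int_{\R^n}|\nabla\zeta|^{4n}.
\]
Choose $\zeta=1$ in $B_R$, with support in $B_{2R}$ and $|\nabla\zeta|\leq2/R$. The right-hand side is $O(R^{-3n})$, so letting $R\to\infty$ gives $Z\leq\lambda'$ in $U^+$. Since $\lambda'>\lambda$ is arbitrary, $U^+$ is empty.
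\end{proof}

\begin{proof}[Proof of the estimates in Theorem \ref{T2}]
Apply Proposition \ref{key} with $U=\Omega$, $\lambda=0$ and any $a>\max\{0,\kappa^2+2F(0)\}$. If $\Omega=\R^n$, any $a>0$ is allowed.
\end{proof}

\begin{remark}
The same proof works in open subsets of a complete manifold with nonnegative Ricci curvature. Indeed, the formula for $\dv Y$ acquires the term $\mathrm{Ric}(e,e)\geq0$, and balls of radius $R$ have volume $O(R^n)$ by the Bishop--Gromov theorem.
\end{remark}

We turn to Theorem \ref{T3}. Until its proof is complete, $u$ is a solution of \eqref{pb} with $F(u)$ bounded from above. By \eqref{modica}, applied to the primitive $F-\sup F(u)$,
\[
\Lambda:=\sup_\Omega P<\infty .
\]
Note that $2F\leq\Lambda$ on the closure of the range of $u$.

\begin{lemma}\label{Lbdry}
For every $k>\kappa$ there is $\delta>0$ such that $P\leq k^2+2F(0)$ in $\{u\leq\delta\}$.
\end{lemma}

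\begin{proof}
The statement does not depend on the choice of the primitive. Take $T\in(0,M)$ so small that, with the normalization $\max_{[0,T]}F=0$, we have $k^2+2F(0)>\kappa^2$. Fix $a$ strictly between these two numbers. The barrier of Proposition \ref{key} satisfies $b(T)\geq2\lambda T\sqrt a\geq\Lambda$ if $\lambda$ is large, and $P\leq\kappa^2<b(0)$ on $\partial\Omega$. Hence $P\leq b(u)$ in $U=\{x\in\Omega:u<T\}$. Since $b(0)<k^2+2F(0)$, the lemma follows.
\end{proof}

We shall first compare $u$ with the profiles that rise above it. Let $\cO$ be the set of $(h,k)\in\R\times[\kappa,\infty)$ such that
\[
\mu(h,k)>M\quad\mbox{if }M<\infty,\qquad\quad h>0\ \mbox{ and }\ \mu(h,k)=\infty\quad\mbox{if }M=\infty .
\]

\begin{lemma}\label{LO}
The set $\cO$ is relatively open, and it contains $[h_0,\infty)\times[\kappa,\infty)$ for some $h_0>0$.
\end{lemma}

\begin{proof}
If $M<\infty$, openness follows from Lemma \ref{Lode}(iii). Let $M=\infty$ and $(h,k)\in\cO$. By Lemma \ref{Lode}(ii) there is $T$ with $E_{h,k}(T)>\Lambda$, and this persists for nearby parameters. For these $E$ is increasing, so $g^2\geq E(T)-\Lambda>0$ on $[T,\mu)$, and $\mu=\infty$ by Lemma \ref{Lode}(i).

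As $\kappa>0$ or $f(0)<0$, there is $\delta>0$ with $2F<\kappa^2+2F(0)$ on $(0,\delta]$. Take $h_0>0$ with $\kappa^2+2F(0)+2mh_0^2\delta^2>\Lambda$. If $h\geq h_0$ and $(h,k)\notin\cO$, then $\mu$ is finite and $\mu\leq M$. By Lemma \ref{Lode},
\[
\Lambda\geq2F(\mu)\geq\kappa^2+2F(0)+2mh^2\mu^2 .
\]
This contradicts the choice of $\delta$ if $\mu\leq\delta$, and that of $h_0$ if $\mu>\delta$.
\end{proof}

\begin{proposition}\label{cont}
If $k>\kappa$ and $[h_1,\infty)\times\{k\}\subset\cO$, then $P\leq E_{h_1,k}(u)$ in $\Omega$.
\end{proposition}

\begin{proof}
Let $J$ be the set of $h\geq h_1$ such that $P\leq E_{h,k}(u)$ in $\Omega$. It is closed by Lemma \ref{Lode}(iii). It contains all large $h$ by Lemma \ref{Lode}(ii): use Lemma \ref{Lbdry} in $\{u\leq\delta\}$ and $P\leq\Lambda$ in $\{u>\delta\}$. It suffices to prove that $J$ is open in $[h_1,\infty)$.

Fix $h\in J$ and write $E=E_{h,k}$, $g=g_{h,k}$. Set $T=M$ if $M<\infty$; otherwise choose $T>0$ with $E(T)>\Lambda$. We claim that
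\begin{equation}\label{gap}
\sup_{\{u\leq T\}}\big(P-E(u)\big)<0 .
\end{equation}
Given \eqref{gap}, Lemma \ref{Lode}(iii) yields $P\leq E_{h',k}(u)$ in $\{u\leq T\}$ for $h'$ near $h$. If $M=\infty$, we also have $P\leq\Lambda<E_{h',k}(T)\leq E_{h',k}(u)$ in $\{u>T\}$. So the claim implies that $J$ is open.

Suppose that \eqref{gap} fails. Then there are $x_j\in\Omega$ with $P(x_j)-E(u(x_j))\to0$ and $u(x_j)\to t_0\in[0,T]$. Lemma \ref{Lbdry}, applied with a slope in $(\kappa,k)$, shows that $t_0>0$. Since $|\nabla u|^2\leq\Lambda-2F(u)$, the function $\min\{u,T+1\}$, extended by zero, is Lipschitz in $\R^n$. Along a subsequence, its translates by $x_j$ converge locally uniformly to a function $v\leq M$ with $v(0)=t_0$. In $W=\{0<v<T+1\}$ the convergence is in $C^2_{loc}$ by interior estimates. Hence in $W$
\[
\Delta v+f(v)=0,\qquad |\nabla v|\leq g(v),\qquad |\nabla v|^2+2F(v)\leq\Lambda .
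\]
The set $\Sigma=\{x\in W:|\nabla v|=g(v)\}$ contains $0$ and is closed in $W$. It is open by Lemma \ref{Lsmp}. So the integral curve of $\nabla v/|\nabla v|$ starting at $0$ stays in $\Sigma$ as long as $v\leq T$, and $v$ grows along it at a rate at least $\min_{[t_0,T]}g>0$. We therefore reach a point $y$ with $v(y)=T$ and $|\nabla v(y)|=g(T)>0$. If $M<\infty$, this is impossible because $y$ is a maximum point of $v$. If $M=\infty$, it gives $E(T)\leq\Lambda$, again a contradiction.
\end{proof}

\begin{proposition}\label{limit}
The number $H^*$ is finite, $\mu(H^*)=M$, and \eqref{sharp} holds.
\end{proposition}

\begin{proof}
Let $h^*=\sup\{h:(h,\kappa)\notin\cO\}\leq h_0$, and let $h>h^*$. By Lemma \ref{LO} and compactness, $[h,\infty)\times\{k\}\subset\cO$ for all $k>\kappa$ close to $\kappa$. We apply Proposition \ref{cont} and let $k\downarrow\kappa$ to obtain $P\leq E_h(u)$ in $\Omega$. Lemma \ref{Ltouch} gives $H\leq h$. Thus $H\leq h^*$, and in particular $h^*$ is finite. Put $\mu^*=\mu(h^*)$. Letting $h\downarrow h^*$, we get
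\begin{equation}\label{star}
|\nabla u|\leq g_{h^*}(u)\quad\mbox{in }\{u<\mu^*\}.
\end{equation}

Suppose that $\mu^*<M$. As $\Omega$ is connected, each of the sets $\{u<\mu^*\}$ and $\{u>\mu^*\}$ contains a ball whose closure lies in $\Omega$ and meets $\{u=\mu^*\}$. The positive function $z=|u-\mu^*|$ satisfies $\Delta z\leq Cz$ in the first ball if $f(\mu^*)\leq0$, and in the second one if $f(\mu^*)\geq0$. By Hopf's lemma there is $y\in\Omega$ with $u(y)=\mu^*$ and $\nabla u(y)\neq0$. Approaching $y$ from $\{u<\mu^*\}$, we contradict \eqref{star} and Lemma \ref{Lode}(i). So $\mu^*\geq M$.

Since $\cO$ is open, $(h^*,\kappa)\notin\cO$. If $M<\infty$, this gives $\mu^*=M$, and $h^*=H^*$ by definition. If $M=\infty$, then $\mu^*=\infty$, and it gives $h^*\leq0$. In this case $h^*\geq0$ by the definition of $\cO$, so again $h^*=H^*$.
\end{proof}

In the rest of the paper $w$, $g$, $E$, $\eta$ and $D=P-E(u)$ refer to the profile with parameters $(H^*,\kappa)$. If $M<\infty$, then \eqref{sys} and Lemma \ref{Lode}(i) give
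\begin{equation}\label{balance}
2F(M)-2F(0)-\kappa^2=2m\int_0^M\eta g\,dt ,
\end{equation}
which determines the sign of $H^*$ as stated. The next proposition completes the proof of Theorem \ref{T3}.

\begin{proposition}\label{rigid}
Either both inequalities in \eqref{sharp} are strict everywhere, or $H\equiv H^*$ and $(\Omega,u)$ is one of the symmetric solutions listed in Theorem \ref{T3}.
\end{proposition}

\begin{proof}
\textbf{Case 1:} $D(x_0)=0$ at some $x_0\in\Omega$ with $u(x_0)<M$.

By Lemma \ref{Lsmp}, $D\equiv0$ near $x_0$. There $v=w^{-1}(u)$ satisfies $|\nabla v|=1$ and, by \eqref{ode}, $\Delta v=-m\eta$ with $\eta=H^*/(1-H^*v)$. So $v$ is smooth, $D^2v\,\nabla v=0$, and Bochner's formula gives
\[
|D^2v|^2=-\nabla v\cdot\nabla\Delta v=m\eta^2=(\Delta v)^2/m .
\]
This forces $D^2v=-\eta\,(I-\nabla v\otimes\nabla v)$. If $H^*=0$, then $v$ is affine near $x_0$. Otherwise the map $x+(1/H^*-v)\nabla v$ has zero differential, and $v$ is radial about its constant value.

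Let $K$ be an infinitesimal translation, respectively rotation, that preserves $v$. The function $\psi=K\cdot\nabla u$ vanishes near $x_0$ and satisfies $|\Delta\psi|\leq C|\psi|$ locally in $\Omega$. By unique continuation \cite{A57}, $\psi\equiv0$. Thus $u$ is constant along the flow lines of $K$, which therefore cannot reach $\partial\Omega$. It follows that $u$ is $1$-dimensional in a half-space or a slab, or radial in a ball, an annulus or the exterior of a ball. For a radial solution $P'(r)=-2m\,u'(r)^2/r$, so $P$ cannot take the same value on the two boundary spheres of an annulus, and this case is excluded. By uniqueness for \eqref{ode}, the profile of $u$ agrees with $w$ down to the level $0$. Hence $H\equiv H^*$.

\medskip
\textbf{Case 2:} $D<0$ in $\{x\in\Omega:u<M\}$.

We fix $p\in\partial\Omega$ and show that $H(p)<H^*$. For this we need a form of Hopf's lemma that also covers $\kappa=0$, when the coefficients in \eqref{eqD} are singular at the boundary. Put $\gamma=1$ if $\kappa>0$ and $\gamma=3/2$ if $\kappa=0$. We work in
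\[
A=\{x\in\Omega:\ |x-p|<1,\ d(x)<\delta\},
\]
with $\delta$ so small that $u<\min\{1,M\}$ in $\overline A$. By Schauder theory, $u$ is locally $C^{2,\alpha}$ up to $\partial\Omega$. If $\kappa=0$, then $D^2u=|f(0)|\,\nu\otimes\nu$ on $\partial\Omega$, whence
\[
u=\tfrac12|f(0)|d^2+O(d^{2+\alpha}),\qquad q=|f(0)|d+O(d^{1+\alpha}),
\]
and $g_h(t)\sim\sqrt{2|f(0)|t}$ as $t\to0$ for every $h$. So for all $\kappa\geq0$ and small $\delta$, the quantities $q$, $g(u)$ and $u/d$ are comparable in $A$ and bounded below by a multiple of $d$, and
\[
uf(u)/q^2=1-\gamma+O(d^\alpha).
\]
Since $D\leq0$, \eqref{eqD} implies $\cL D\geq0$ in $A$, where
\[
\cL=\Delta+\frac{2\beta}{q}\,\partial_e-\frac Cd
\]
and $C>0$ is large. For fixed $\sigma>0$ we compute
\begin{align*}
\cL u^\sigma&=\sigma u^{\sigma-2}q^2\Big[\sigma-1+\frac{u\,(f-2n\eta g)}{q^2}-\frac{Cu^2}{\sigma dq^2}\Big]\\
&=\sigma u^{\sigma-2}q^2\big[\sigma-\gamma+O(d^\alpha)\big].
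\end{align*}
Let $\chi=1-2|x-p|^2$. The terms of $\cL(\chi u^\gamma)$ that contain derivatives of $\chi$ are $O(u^\gamma/d)$. Therefore
\[
\cL(\chi u^\gamma)=O(u^\gamma d^{\alpha-2}),\qquad \cL u^{\gamma+\alpha/4}\geq c\,u^\gamma d^{\alpha/2-2}
\]
with $c>0$. Decreasing $\delta$, we find that $\Psi=(\chi+u^{\alpha/4})u^\gamma$ satisfies $\cL\Psi\geq0$ in $A$.

On $\partial A\cap\partial\Omega$ we have $D=\Psi=0$. Where $|x-p|=1$ we have $D\leq0$ and $\Psi\leq0$. On the compact set $\partial A\cap\{d=\delta\}$ we have $D<0$. So $D+\e\Psi\leq0$ on $\partial A$ for some $\e>0$, and then in $A$ by the strong maximum principle. In particular,
\[
P\leq E_{H^*}(u)-\tfrac\e2\,u^\gamma\quad\mbox{in $\Omega$ near }p .
\]
On the other hand, \eqref{sys} gives, for each $h$,
\[
E_h(t)=\kappa^2+2F(0)+(c_0h+o(1))\,t^\gamma\quad\mbox{as }t\to0,
\]
with $c_0=2m\kappa$ if $\kappa>0$ and $c_0=\frac43m\sqrt{2|f(0)|}$ if $\kappa=0$. Hence $P\leq E_h(u)$ near $p$ for $h=H^*-\e/(4c_0)$, and Lemma \ref{Ltouch} yields $H(p)\leq h<H^*$.
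\end{proof}

In the two remaining proofs $F\leq0$ on $[0,\infty)$. We observe that
\begin{equation}\label{top}
\mbox{if $u$ attains its supremum, then }F(M)<0 .
\end{equation}
Otherwise $M$ would be an interior maximum point of $F$, so $f(M)=0$, and $u\equiv M$ by the strong maximum principle. In particular, if $H^*=0$ and $\kappa^2+2F(0)\geq0$, then $u$ is not a $1$-dimensional solution in a slab, for in that case \eqref{balance} would give $F(M)\geq0$.

\begin{proof}[Proof of the equality case in Theorem \ref{T2}]
Let $a=\max\{0,\kappa^2+2F(0)\}$ and $P(x_0)=a$. By \eqref{top}, $P<0$ at maximum points of $u$. So $u(x_0)<M$, and $a\leq E(u(x_0))$ by Theorem \ref{T3}. If $H^*\neq0$, then $M<\infty$ and $E$ is strictly monotone, with end values $\kappa^2+2F(0)\leq a$ and $2F(M)\leq a$. This is impossible. Hence $H^*=0$ and $E\equiv\kappa^2+2F(0)=a\geq0$, so equality holds in \eqref{sharp} at $x_0$. By Theorem \ref{T3}, $u$ is $1$-dimensional in a half-space or a slab, and the slab has just been excluded.
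\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $u$ is unbounded, then $H^*=0$. If $u$ is bounded, then $\kappa^2+2F(0)\geq0\geq2F(M)$, and $H^*\leq0$ by \eqref{balance}. In both cases Theorem \ref{T3} gives $H\leq H^*\leq0$. If $H$ vanishes somewhere, then $H^*=0$ and $u$ is $1$-dimensional in a half-space or a slab. In a slab $u$ would be bounded, so $\kappa^2+2F(0)\geq0$, which we have excluded.

Finally, let $u$ be bounded and $\kappa^2+2F(0)>0$. Then $H^*<0$, so $|\eta|\leq|H^*|$ and $E$ is decreasing. The latter gives $g^2\leq\kappa^2+2F(0)-2F$. By \eqref{balance} and $F(M)\leq0$,
\[
\kappa^2+2F(0)\leq2m\int_0^M|\eta|\,g\,dt\leq2m|H^*|\int_0^M\sqrt{\kappa^2+2F(0)-2F(t)}\,dt .
\]
Together with $H\leq H^*$, this proves \eqref{explicit}.
\end{proof}

\end{document}
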